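\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\gv{\boldsymbol{g}}
\def\hv{\boldsymbol{h}}
\def\nv{\boldsymbol{n}}
\def\rv{\boldsymbol{r}}
\def\sv{\boldsymbol{s}}
\def\uv{\boldsymbol{u}}
\def\wv{\boldsymbol{w}}
\def\xv{\boldsymbol{x}}
\def\Am{\boldsymbol{A}}
\def\Bm{\boldsymbol{B}}
\def\Hm{\boldsymbol{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Din}{\mathcal{D}_{\mathrm{in}}}
\newcommand{\Dout}{\mathcal{D}_{\mathrm{out}}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\renewcommand{\H}{{\scriptscriptstyle\mathsf{H}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\sloppy

\title{A Short Proof of the DoF Region of the MISO Broadcast Channel with Delayed and Evolving CSIT}
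\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Elia determined the degrees-of-freedom (DoF) region of the two-user block-fading MISO broadcast channel when the channel state information at the transmitter (CSIT) improves during each coherence block and is refined after the block ends. We give a short proof of their four theorems together, for any number $M\ge2$ of antennas and any coherence period. The outer bound, which previously relied on an extremal inequality, is derived from subadditivity of entropy and one $2\times2$ determinant. For the inner bound we use the known block-Markov architecture, with parameters read directly from the target DoF pair. Its feasibility conditions are then exactly the inequalities of the region, so no corner point needs separate treatment. The only coding results used are Shannon's point-to-point theorems.
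\end{abstract}

\section{Introduction}

\subsection{Channel model}
A transmitter with $M\ge2$ antennas sends independent uniform messages $W_1,W_2$ to two single-antenna users. Time is divided into coherence blocks of $T$ slots. In slot $t$ of block $\ell$, user $i\in\{1,2\}$ receives
\begin{equation}\label{eq:model}
y^{(i)}_{\ell,t}=\hv^{(i)\T}_\ell\xv_{\ell,t}+z^{(i)}_{\ell,t}.
\end{equation}
All channel entries and noise samples are independent $\CN(0,1)$ variables. The input is a function of the messages and of the CSIT received so far, and satisfies $\E\|\xv_{\ell,t}\|^2\le P$. The DoF region $\Dc$ is the closure of the set of limits $(d_1,d_2)=\lim_{P\to\infty}(R_1,R_2)/\log P$ of achievable rate pairs.

\subsection{Feedback delay and quality in earlier work}
Maddah-Ali and Tse~\cite{MAT} showed that completely outdated CSIT yields $2/3$ DoF per user. Kobayashi et al.~\cite{KYGY} added an imperfect current estimate and introduced the forwarding of quantized interference. For a current estimate of constant quality $\alpha$, Yang et al.~\cite{YKGY} and Gou and Jafar~\cite{GJ} found the optimal value $(2+\alpha)/3$. Unequal qualities and imperfect delayed CSIT were studied in~\cite{CEasym,CEdel}.

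Chen and Elia~\cite{CE} then let the quality evolve within a block. Their proof uses five schemes, phases of geometrically varying length, and a lattice code. The simplest complete proof that we know is in their later paper~\cite{CE13}, which also treats more general fading and error processes. It has a single block-Markov scheme, calibrated for each corner point. Yi et al.~\cite{YYGK} developed such a scheme for MIMO channels with constant CSIT quality and perfect delayed CSIT, and showed that it reaches every point of the region.

The outer bounds of~\cite{CE,CE13} build on~\cite{YKGY}, and hence on the extremal inequality of~\cite{LV,WLSSV} followed by estimates of expected log-determinants. The converse of~\cite{GJ} avoids that inequality by introducing a statistically equivalent copy of a receiver (see also~\cite{CEasym,TJS}). It is given for $M=2$ and $T=1$. In that case two copies determine the whole input up to noise, and the past reveals nothing about the present channel.

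Our outer bound keeps the genie of~\cite{MAT} and the two copies of~\cite{GJ}. The new step is to let the copies differ in just one scalar, the component of one user's channel along the other's. The genie's signal can be chosen not to involve this scalar, so one calculation covers every $M$ and $T$. It needs no extremal inequality, no optimization over covariances, and no theorem on feedback in degraded channels.

The architecture of our scheme is that of~\cite{CE13,YYGK}, with scalar quantization as in~\cite{KYGY,GJ}. Here our contribution is the analysis: an explicit choice of parameters replaces the case distinctions, and one mutual information bound serves all decoding steps.

\subsection{Quantifying evolving CSIT}\label{sec:csit}
In slot $t$ of block $\ell$ the transmitter obtains current estimates $\hat\hv^{(i)}_{\ell,t}$. A bounded time after the block ends, it obtains delayed estimates $\check\hv^{(i)}_\ell$. The errors
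\[
\tilde\hv^{(i)}_{\ell,t}=\hv^{(i)}_\ell-\hat\hv^{(i)}_{\ell,t},\qquad
\ddot\hv^{(i)}_\ell=\hv^{(i)}_\ell-\check\hv^{(i)}_\ell
\]
have i.i.d.\ circularly symmetric Gaussian entries of variance $P^{-\alpha^{(i)}_t}$ and $P^{-\beta^{(i)}}$ respectively, where $0\le\alpha^{(i)}_t\le\beta^{(i)}\le1$. Perfect delayed CSIT corresponds to $\beta^{(i)}=1$. We put
\[
\bar\alpha^{(i)}=\frac1T\sum_{t=1}^T\alpha^{(i)}_t,\qquad \beta=\min\{\beta^{(1)},\beta^{(2)}\}.
\]
The \emph{state} $S_\ell$ of block $\ell$ consists of its two channels and all their estimates. The states are i.i.d.\ and independent of the messages and noises. As in~\cite{CE}, both receivers know them.

\begin{remark}\label{rem:indep}
The joint law of errors and estimates is left implicit in~\cite{CE}. We use the standard reading: $\tilde\hv^{(1)}_{\ell,t}$, $\tilde\hv^{(2)}_{\ell,t}$ and the collection of current estimates from slots $1,\dots,t$ of the block are mutually independent (cf.~\cite{GJ,CE13}). This holds when each user successively refines an MMSE estimate of its own channel. Only the outer bound uses it.
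\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:dof} states the result and deduces Theorems~1--4 of~\cite{CE}. Section~\ref{sec:scheme} proves the inner bound, and Section~\ref{sec:outer} proves the outer bound.

\subsection{Notation and conventions}
Throughout, $\{i,j\}=\{1,2\}$, $P\ge2$, logarithms are binary, and $x^+=\max\{x,0\}$. A bar denotes the average over $t=1,\dots,T$, and $a_{[m]}=(a_1,\dots,a_m)$. Constants in $O(\cdot)$ depend only on $M$ and $T$.

We use two properties of differential entropy: $h(X)\le\log(\pi e\,\E|X|^2)$ for a complex scalar $X$, and $h(\Am X)=h(X)+\log|\det\Am|^2$ for a complex vector $X$ and an invertible matrix $\Am$. We also use Shannon's coding theorems in the following form (see, e.g.,~\cite{PW}). In both, $L\to\infty$.
\begin{itemize}
\item[(S)] If $Q$ is discrete and $R>H(Q)$, then $L$ i.i.d.\ copies of $Q$ can be described by $LR$ bits with vanishing error probability.
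\item[(C)] Let $R<I(X;Y)$. Draw $2^{LR}$ codewords of length $L$ with i.i.d.\ letters distributed as $X$, and send one over the memoryless channel from $X$ to $Y$. Then there is a decoder whose error probability, averaged over the codebook, vanishes.
\end{itemize}

\section{DoF region with evolving CSIT}\label{sec:dof}
Let $\Dout$ be the set of nonnegative pairs satisfying
\begin{equation}\label{eq:region}
\begin{aligned}
d_1&\le1, &\qquad 2d_1+d_2&\le2+\bar\alpha^{(1)},\\
d_2&\le1, &\qquad 2d_2+d_1&\le2+\bar\alpha^{(2)},
\end{aligned}
\end{equation}
and let $\Din=\Dout\cap\{d_1+d_2\le1+\beta\}$. The following formulation is the block-fading case of the bounds in~\cite{CE13}.

\begin{theorem}\label{thm:main}
For all $M\ge2$, $T\ge1$ and all quality exponents as above,
\[
\Din\subseteq\Dc\subseteq\Dout .
\]
\end{theorem}

\subsection{Symmetric and partially symmetric CSIT}
\begin{corollary}[Theorems 1--3 of~\cite{CE}]
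Let $\bar\alpha^{(1)}=\bar\alpha^{(2)}=\bar\alpha$. If $\beta\ge\frac{1+2\bar\alpha}{3}$, and in particular if $\beta=1$, then $\Dc$ is the polygon with vertices
\[
(0,0),\ (0,1),\ (\bar\alpha,1),\ \bigl(\tfrac{2+\bar\alpha}3,\tfrac{2+\bar\alpha}3\bigr),\ (1,\bar\alpha),\ (1,0).
\]
For smaller $\beta$, $\Dc$ contains the polygon in which the fourth vertex is replaced by $(2\beta-\bar\alpha,1+\bar\alpha-\beta)$ and $(1+\bar\alpha-\beta,2\beta-\bar\alpha)$.
\end{corollary}

Indeed, the two polygons are $\Dout$ and $\Din$. Adding the weighted inequalities in~\eqref{eq:region} gives $d_1+d_2\le1+\frac{1+2\bar\alpha}3$, so $\Din=\Dout$ when $\beta\ge\frac{1+2\bar\alpha}3$.

\subsection{Asymmetric CSIT}
\begin{corollary}[Theorem 4 of~\cite{CE}]
If $\beta=1$, then $\Dc=\Dout$ for arbitrary $\alpha^{(1)}_t$ and $\alpha^{(2)}_t$.
\end{corollary}

Here the extra inequality $d_1+d_2\le2$ already follows from $d_1,d_2\le1$.

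\section{Communication scheme}\label{sec:scheme}
We prove $\Din\subseteq\Dc$. The scheme uses only two antennas, so in this section $M=2$.

\subsection{Choice of parameters}
Fix $(d_1,d_2)\in\Din$. The segment from $(1,0)$ to $(0,1)$ lies in $\Din$ and rates can always be lowered, so we may assume $d_1+d_2\ge1$. Since $\Dc$ is closed, we may also move the pair slightly towards $(\frac12,\frac12)$ and assume that all four inequalities~\eqref{eq:region} are strict. Set
\[
\delta=d_1+d_2-1\in[0,\beta].
\]
Choose exponents $p^{(i)}_t\in[0,\beta^{(j)}]$ with average $\delta$, such that either $p^{(i)}_t\le\alpha^{(j)}_t$ for all $t$ or $p^{(i)}_t\ge\alpha^{(j)}_t$ for all $t$. To find them, move linearly from $(0,\dots,0)$ to $(\alpha^{(j)}_t)_t$ and then to $(\beta^{(j)},\dots,\beta^{(j)})$, stopping when the average is $\delta$. Put
\[
e^{(i)}_t=\bigl(p^{(i)}_t-\alpha^{(j)}_t\bigr)^+,\quad\text{so that}\quad
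\bar e^{(i)}=\bigl(\delta-\bar\alpha^{(j)}\bigr)^+ .
\]
Finally let $f^{(i)}=1-d_j-\bar e^{(i)}$. Then
\begin{equation}\label{eq:slack}
f^{(i)}=\min\bigl\{1-d_j,\ 2+\bar\alpha^{(j)}-2d_j-d_i\bigr\}>0
\end{equation}
by~\eqref{eq:region}, and by definition
\begin{equation}\label{eq:budget}
\delta+\bar e^{(i)}+f^{(i)}=d_i,\qquad
\sum_{i=1}^2\bigl(\bar e^{(i)}+f^{(i)}\bigr)=1-\delta .
\end{equation}

These identities describe the scheme. User $i$ gets $\delta+\bar e^{(i)}$ DoF from a private signal. A common signal of $1-\delta$ DoF spends $\bar e^{(i)}$ on describing the interference caused by that private signal, and $f^{(i)}$ on further data for user~$i$.

\subsection{A single coherence block}
We drop the block index. Let the five entries of $c_t\in\C$ and $\sv^{(1)}_t,\sv^{(2)}_t\in\C^2$ be uniform on the disc of radius $1/5$, independent of each other, across $t$, and of the state and noises. Using the current estimates, choose an orthonormal basis $\uv^{(i)}_t,\uv'^{(i)}_t$ with $\hat\hv^{(j)\T}_t\uv^{(i)}_t=0$. With $\wv=(1,0)^\T$, send
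\begin{gather*}
\xv_t=\sqrt P\,\wv c_t+\xv^{(1)}_t+\xv^{(2)}_t,\qquad \xv^{(i)}_t=\Bm^{(i)}_t\sv^{(i)}_t,\\
\Bm^{(i)}_t=\begin{bmatrix}P^{p^{(i)}_t/2}\,\uv^{(i)}_t & P^{e^{(i)}_t/2}\,\uv'^{(i)}_t\end{bmatrix}.
\end{gather*}
For all values of the symbols, $\|\xv^{(i)}_t\|^2\le P^{p^{(i)}_t}$ and $\|\xv_t\|^2\le P$.

The signal for user $i$ causes interference $\iota^{(i)}_t=\hv^{(j)\T}\xv^{(i)}_t$ at user $j$. Once the delayed estimates arrive, the transmitter rounds $\check\hv^{(j)\T}\xv^{(i)}_t$ to the nearest Gaussian integer $q^{(i)}_t$. Write $\nu^{(i)}_t=q^{(i)}_t-\iota^{(i)}_t$. By Cauchy--Schwarz,
\begin{align*}
|\iota^{(i)}_t|&\le\|\tilde\hv^{(j)}_t\|P^{p^{(i)}_t/2}+\|\hv^{(j)}\|P^{e^{(i)}_t/2},\\
|\nu^{(i)}_t|&\le1+\|\ddot\hv^{(j)}\|P^{p^{(i)}_t/2}.
\end{align*}
Since $p^{(i)}_t-\alpha^{(j)}_t\le e^{(i)}_t$ and $p^{(i)}_t\le\beta^{(j)}$, this gives
\begin{equation}\label{eq:moments}
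\E|\nu^{(i)}_t|^2=O(1),\qquad \E|q^{(i)}_t|^2=O\bigl(P^{e^{(i)}_t}\bigr).
\end{equation}

If user $i$ knows the rounded values, it can form
\begin{align}
r^{(i)}_t&=y^{(i)}_t-q^{(j)}_t\nonumber\\
&=\sqrt P\,\hv^{(i)\T}\wv c_t+\bigl(\hv^{(i)\T}\xv^{(i)}_t+z^{(i)}_t-\nu^{(j)}_t\bigr).\label{eq:obs1}
\end{align}
If it also knows $c_t$, then with $\Hm=[\hv^{(i)}\ \hv^{(j)}]^\T$ it can form
\begin{align}
\rv'^{(i)}_t&=\begin{bmatrix}r^{(i)}_t-\sqrt P\,\hv^{(i)\T}\wv c_t\\ q^{(i)}_t\end{bmatrix}\nonumber\\
&=\Hm\Bm^{(i)}_t\sv^{(i)}_t+\begin{bmatrix}z^{(i)}_t-\nu^{(j)}_t\\ \nu^{(i)}_t\end{bmatrix}.\label{eq:obs2}
\end{align}

\begin{lemma}\label{lem:block}
For $i=1,2$,
\begin{align}
H\bigl(q^{(i)}_{[T]}\bigr)&\le T\bar e^{(i)}\log P+O(1),\label{eq:Hq}\\
I\bigl(c_{[T]};r^{(i)}_{[T]},S\bigr)&\ge T(1-\delta)\log P-O(1),\label{eq:Ic}\\
I\bigl(\sv^{(i)}_{[T]};\rv'^{(i)}_{[T]},S\bigr)&\ge T(\delta+\bar e^{(i)})\log P-O(1).\label{eq:Is}
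\end{align}
The bound~\eqref{eq:Ic} also holds if all $\sv^{(1)}_t,\sv^{(2)}_t$ are set to zero.
\end{lemma}

\begin{IEEEproof}
Let $\theta$ be independent of $q^{(i)}_t$ and uniform on the unit square centered at $0$. By~\eqref{eq:moments},
\[
H(q^{(i)}_t)=h(q^{(i)}_t+\theta)\le e^{(i)}_t\log P+O(1).
\]
Summing over $t$ gives~\eqref{eq:Hq}.

The other two bounds are instances of one standard estimate. Let $\sv$ be a vector of at most $2T$ of our symbols, and let $\rv=\Am\sv+\nv$, where the square matrix $\Am$ is a function of $S$ and $\log|\det\Am|$ is integrable. The noise $\nv$ may depend on $\sv$ and $S$ in any way. Then
\begin{align}
I(\sv;\rv,S)&=h(\sv)-h(\nv\mid\rv,S)+\E\log|\det\Am|^2\nonumber\\
&\ge\E\log|\det\Am|^2-\sum_k\log\E|n_k|^2-O(1).\label{eq:linear}
\end{align}
The first line is the change of variables $\sv\mapsto\rv-\Am\sv$ given $(\rv,S)$. The second drops the conditioning and bounds the entropy of each $n_k$ by its power.

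In~\eqref{eq:obs1}, $\Am$ is $\sqrt P\,\hv^{(i)\T}\wv$ times the $T\times T$ identity, and the noise in slot $t$ has power $O(P^{p^{(i)}_t})$. This remains true when the private symbols are zero. In~\eqref{eq:obs2}, $\Am$ is block diagonal with
\[
|\det\Hm\Bm^{(i)}_t|^2=|\det\Hm|^2\,P^{p^{(i)}_t+e^{(i)}_t},
\]
and the noise has power $O(1)$. The means of $\log|\hv^{(i)\T}\wv|$ and $\log|\det\Hm|$ are finite constants, because $\hv^{(i)\T}\wv\sim\CN(0,1)$ and, given $\hv^{(i)}$, $\det\Hm\sim\CN(0,\|\hv^{(i)}\|^2)$. So~\eqref{eq:linear} yields~\eqref{eq:Ic} and~\eqref{eq:Is}.
\end{IEEEproof}

\subsection{Encoding, decoding and DoF calculation}
Fix $0<\eta<\min_i f^{(i)}$ and an integer $K$. We use $K+1$ phases of $L$ blocks each, and treat one block as one letter. A bounded pause between phases lets the delayed estimates arrive, and costs no rate as $L\to\infty$. All message sizes below are in bits per block.

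\subsubsection{Encoding}
In each of the first $K$ phases, user $i$ has a new private message of size $T(\delta+\bar e^{(i)}-\eta)^+\log P$ and a new public message of size $T(f^{(i)}-\eta)\log P$. The private message selects a codeword of symbols $\sv^{(i)}_t$.

The symbols $c_t$ encode a common message. It consists of the two public messages and, from phase~2 on, a description by (S) of all the values $q^{(1)}_t,q^{(2)}_t$ of the previous phase. By~\eqref{eq:Hq} and~\eqref{eq:budget}, its size is at most
\[
T(1-\delta-2\eta)\log P+O(1).
\]
Phase $K+1$ carries only the last description. Its private symbols, and hence its rounded values, are zero.

All codebooks are drawn independently, afresh in each phase, with i.i.d.\ symbols uniform on the disc. Whatever messages are selected, the blocks of a phase are therefore i.i.d.\ copies of the single block analyzed above.

\subsubsection{Decoding}
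For large $P$, the common message is smaller than the mutual information in~\eqref{eq:Ic}. Each private message is empty or smaller than the mutual information in~\eqref{eq:Is}. By (C), a decoder given the true observations~\eqref{eq:obs1}, respectively~\eqref{eq:obs2}, finds the common, respectively private, message with probability tending to one. By (S), the same holds for recovering the rounded values from their description. There are at most $5K+2$ such events, so with probability tending to one they all succeed.

In that case user $i$ decodes backwards. It knows the rounded values of phase $K+1$, since they are zero. Knowing those of phase $k$, it forms~\eqref{eq:obs1} and decodes the common message. If $k\le K$, it then forms~\eqref{eq:obs2} and decodes its private message. The common message supplies its public message and the rounded values of phase $k-1$, so the induction continues.

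\subsubsection{DoF calculation}
Some fixed choice of codebooks does as well as the average, and every choice meets the power constraint. By~\eqref{eq:budget}, for all large $P$ we achieve
\[
R_i\ge\frac{K}{K+1}\,(d_i-2\eta)\log P,\qquad i=1,2.
\]
Letting $K\to\infty$ and $\eta\to0$ shows that $(d_1,d_2)\in\Dc$.\hfill\IEEEQED

\section{Outer bound}\label{sec:outer}
We prove $\Dc\subseteq\Dout$ for any $M\ge2$, even if the transmitter learns $S_\ell$ exactly as soon as block $\ell$ ends. The tool is the fact that two different projections determine a point of the plane. Its discrete form is the trivial bound in the arithmetic projection problem of~\cite{KT}.

\begin{lemma}\label{lem:proj}
Let $a,b$ be complex random variables, let $U$ be arbitrary, and let $\xi\sim\CN(\mu,\sigma^2)$ be independent of $(a,b,U)$. If the entropies below are finite, then
\[
h(a,b\mid U)\le2h(b+\xi a\mid U,\xi)+\log(1/\sigma^2).
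\]
\end{lemma}

\begin{IEEEproof}
For constants $\zeta\ne\zeta'$, the linear map $(a,b)\mapsto(b+\zeta a,\,b+\zeta'a)$ has determinant $\zeta-\zeta'$. Subadditivity of entropy gives
\begin{multline*}
h(a,b\mid U)+\log|\zeta-\zeta'|^2\\
\le h(b+\zeta a\mid U)+h(b+\zeta'a\mid U).
\end{multline*}
Average over independent $\zeta,\zeta'$ distributed as $\xi$. The variable $|\zeta-\zeta'|^2$ is exponential with mean $2\sigma^2$. So its logarithm has mean $\log(2e^{-\gamma}\sigma^2)\ge\log\sigma^2$, where $\gamma<\ln2$ is Euler's constant.
\end{IEEEproof}

\begin{lemma}\label{lem:outer}
Every achievable rate pair satisfies
\[
R_i\le\log P+O(1),\quad 2R_i+R_j\le(2+\bar\alpha^{(i)})\log P+O(1).
\]
\end{lemma}

\begin{IEEEproof}
By symmetry take $i=2$, and write $\hv_\ell=\hv^{(1)}_\ell$ and $\gv_\ell=\hv^{(2)}_\ell$. Consider a code over $L$ blocks. Number its $n=LT$ slots by $m=(\ell-1)T+t$, and let $\Omega=(S_1,\dots,S_L)$. Decompose
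\[
\gv_\ell=\xi_\ell\hv_\ell+\gv^\perp_\ell,\qquad \xi_\ell=\hv_\ell^\H\gv_\ell/\|\hv_\ell\|^2,
\]
and define
\begin{align*}
a_m&=\hv_\ell^\T\xv_m+z^{(1)}_m=y^{(1)}_m,\\
b_m&=(\gv^\perp_\ell)^\T\xv_m+z^{(2)}_m,\\
v_m&=b_m+\xi_\ell a_m=y^{(2)}_m+\xi_\ell z^{(1)}_m .
\end{align*}
The pair $(a_m,b_m)$ will be given to user~1, and $v_m$ is a slightly noisier version of the signal of user~2. All entropies below are finite: they are bounded below through the noise and above through the power constraint.

\emph{Step 1: one slot.} Fix $m$ and put $U_m=(W_2,a_{[m-1]},b_{[m-1]})$. Let $\Theta_m$ consist of $S_1,\dots,S_{\ell-1}$, the current estimates from slots $1,\dots,t$ of block $\ell$, and the vectors $\hv_\ell$ and $\gv^\perp_\ell$. We make two observations.
\begin{itemize}
\item[(i)] The triple $(U_m,a_m,b_m)$ is a function of $\Theta_m$, the messages and the noises. The messages and noises are independent of $\Omega$, and $\Theta_m$ is a function of $\Omega$. So, given $\Theta_m$, the triple is independent of $\Omega$, and in particular of $\xi_\ell$.
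\item[(ii)] Given $\Theta_m$, $\xi_\ell$ is circularly symmetric Gaussian about its mean, with variance $P^{-\alpha^{(2)}_t}/\|\hv_\ell\|^2$. Indeed, condition first on all of $\Theta_m$ except $\gv_\ell^\perp$. By Remark~\ref{rem:indep}, $\gv_\ell$ is then Gaussian with mean $\hat\hv^{(2)}_{\ell,t}$ and covariance $P^{-\alpha^{(2)}_t}\boldsymbol I$. Its components along $\hv_\ell$ and orthogonal to $\hv_\ell$ are therefore independent.
\end{itemize}
Apply Lemma~\ref{lem:proj} for each value of $\Theta_m$ and average, using $\E\log\|\hv_\ell\|^2\le\log M$. By (i), conditioning on the rest of $\Omega$ changes neither of the resulting entropies. Hence
\begin{multline}\label{eq:slot}
h(a_m,b_m\mid U_m,\Omega)\\
\le2h(v_m\mid U_m,\Omega)+\alpha^{(2)}_t\log P+\log M.
\end{multline}

\emph{Step 2: all slots.} Since $(U_m,\Omega)$ determines $(W_2,v_{[m-1]})$, we have $h(v_m\mid U_m,\Omega)\le h(v_m\mid v_{[m-1]},W_2,\Omega)$. Summing~\eqref{eq:slot} with the chain rule gives
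\begin{multline}\label{eq:sum}
h(a_{[n]},b_{[n]}\mid W_2,\Omega)\\
\le2h(v_{[n]}\mid W_2,\Omega)+n\bar\alpha^{(2)}\log P+O(n).
\end{multline}

\emph{Step 3: the extra noise.} The noise $z^{(1)}_{[n]}$ is independent of $(W_1,W_2,\Omega,z^{(2)}_{[n]})$. Therefore
\begin{align}
&h(v_{[n]}\mid W_2,\Omega)-h(y^{(2)}_{[n]}\mid W_2,\Omega)\nonumber\\
&\qquad=I(z^{(1)}_{[n]};v_{[n]}\mid W_2,\Omega)\nonumber\\
&\qquad\le I(z^{(1)}_{[n]};v_{[n]}\mid W_1,W_2,\Omega)\nonumber\\
&\qquad=n\,\E\log(1+|\xi_1|^2)=O(n).\label{eq:noise}
\end{align}
The last step holds because the law of $\xi_1$ depends only on $M$, and $|\xi_1|\le\|\gv_1\|/\|\hv_1\|$.

\emph{Step 4: Fano's inequality.} Let $\rho_m=\E[\|\xv_m\|^2\mid\Omega]$. Since $1+\|\gv_\ell\|^2\rho_m\le(1+\|\gv_\ell\|^2)(1+\rho_m)$, Jensen's inequality gives $h(y^{(2)}_m\mid\Omega)\le\log P+O(1)$. Also, the entropy of the noise is positive. So, with $\epsilon_n\to0$,
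\begin{align}
n(R_2-\epsilon_n)&\le I(W_2;y^{(2)}_{[n]}\mid\Omega)\nonumber\\
&\le n\log P+O(n)-h(y^{(2)}_{[n]}\mid W_2,\Omega),\label{eq:R2}\\
n(R_1-\epsilon_n)&\le I(W_1;a_{[n]},b_{[n]}\mid W_2,\Omega)\nonumber\\
&\le h(a_{[n]},b_{[n]}\mid W_2,\Omega).\label{eq:R1}
\end{align}
The entropy in~\eqref{eq:R2} is positive, so $R_2\le\log P+O(1)$. Now add twice~\eqref{eq:R2} to~\eqref{eq:R1}, and apply~\eqref{eq:sum} and~\eqref{eq:noise}. The entropies cancel, leaving
\[
2R_2+R_1\le(2+\bar\alpha^{(2)})\log P+O(1)+3\epsilon_n .
\]
Let $n\to\infty$.
\end{IEEEproof}

Dividing by $\log P$ gives~\eqref{eq:region} and completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}
The four theorems of~\cite{CE} follow from two determinant calculations. In the outer bound, the determinant of two projections produces the term $\alpha^{(i)}_t\log P$ in each slot. In the inner bound, the determinant of the precoded channel gives the private rates, and the slacks in the inequalities of the region give the public rates. As in~\cite{CE}, we make no claim that $\Din$ is optimal when the delayed CSIT is so coarse that $\Din\ne\Dout$.

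\end{document}
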